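\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of Kowalczyk's Theorem on\\ Ultraproducts of Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $W$ be the Solovay model and let $U$ be $[\omega]^\omega$-generic over $W$. Kowalczyk proved that in $W[U]$, infinite ultraproducts $\prod A_n/U$ and $\prod B_n/U$ of finite sets are in bijection exactly when $\lim_U |A_n|/|B_n|$ is finite and nonzero. We derive this from the pigeonhole principle and one density argument. The method also gives the result in $L(\mathbb{R})[U]$ when $L(\mathbb{R})$ satisfies AD.
\end{abstract}

\section{Introduction}

Can a single ultrafilter on $\omega$ give two infinite ultraproducts of finite linear orders which are not isomorphic? The question comes from work of Barto\v{s}ov\'a, D\v{z}amonja, Patel, and Scow \cite{BDPS}. Kowalczyk \cite{K} showed that this is consistent with ZF + DC, and that the two ultraproducts can even differ in cardinality. In this paper we give a short proof of his result, which is the following.

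\begin{thm}[Kowalczyk]\label{main}
Let $W$ be the Solovay model obtained from an inaccessible cardinal, and let $U$ be $[\omega]^\omega$-generic over $W$. In the model $W[U]$ of ZF + DC, the conditions below are equivalent whenever $f,g:\omega\to\omega$ tend to infinity along the ultrafilter $U$:
\begin{enumerate}[{(1)}]
\item $0<\lim_U f(n)/g(n)<\infty$;
\item the linear orders $\prod_n(f(n),<)/U$ and $\prod_n(g(n),<)/U$ are isomorphic;
\item there is a bijection between $\prod_n f(n)/U$ and $\prod_n g(n)/U$.
\end{enumerate}
Moreover, ZF proves $(1)\Rightarrow(2)\Rightarrow(3)$ for every ultrafilter on $\omega$.
\end{thm}

Condition (1) had appeared earlier in nonstandard analysis, where it characterizes the existence of a countably determined bijection between two hyperfinite sets \cite[\S 2]{KKML}.

The difficult implication is $(3)\Rightarrow(1)$. The proof in \cite{K} represents a supposed injection by a Lipschitz map on a product of finite sets. To do so it introduces a poset, proves properness and continuous reading of names by means of ultrafilter games, and applies a partition theorem of Shelah and Zapletal \cite{SZ} to show that the poset preserves a Ramsey ultrafilter. The theory of balanced forcing then produces the map.

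We avoid all of these steps by working with an ultrafilter on the set of pairs $(n,i)$ with $i<f(n)$, instead of one on $\omega$. All we ask of this ultrafilter is that each of its members have more than $g(n)$ points in the $n$th column for infinitely many $n$. Two mutually generic pieces of the supposed injection which diagonalize it must then contradict each other.

Several ingredients are borrowed. The proof of $(1)\Rightarrow(2)$ is a condensed form of Kowalczyk's, and what we call a clash, together with the use of pigeonhole to find one, is adapted from the end of the proof of \cite[Theorem 3.9]{K}. The density argument is modeled on Larson and Zapletal's proof that $[\omega]^\omega$ is balanced (\cite[Section 7.1]{GST}, see also \cite[Example 3.1]{Z2}). An inner model's ultrafilter avoiding a given ideal is also used in Zapletal's proof \cite[Theorem 4.2]{Z1} of T\"ornquist's theorem \cite{T} that $W$ has no infinite mad families. None of these results is assumed here.

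Theorem \ref{main} is proved in Section 3. Section 4, which is not needed for it, answers the question about $L(\mathbb{R})[U]$ raised in \cite[Section 2]{K}.

\section{Background and Notation}

We regard $\prod_n(f(n),<)/U$ as the interval $\{a: 0\le a<[f]\}$ of the ordered group $\mathbb{Z}^\omega/U$. After a change on a set outside $U$, we may and do assume that $f$ and $g$ are everywhere positive. The limit $\lim_U x_n\in[-\infty,\infty]$ of a sequence of reals exists in ZF, since it is the supremum of those $r$ with $\{n:x_n\ge r\}\in U$. A set \textit{diagonalizes} a family $F$ if it is infinite and is contained modulo finite in each member of $F$.

Let $\kappa$ be inaccessible, let $G$ be $\operatorname{Coll}(\omega,<\kappa)$-generic over $V$, and let $W=\operatorname{HOD}^{V[G]}_{V\cup\mathbb{R}}$. An \textit{intermediate model} is one of the ZFC models $M=V[G\upharpoonright\alpha]$ with $\alpha<\kappa$. A set in $M$ is \textit{small} if its size in $M$ is less than $\kappa$. We use three standard facts from Solovay's construction (\cite{S}, \cite[Chapter 26]{J}).

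\begin{enumerate}[(a)]
\item $W$ satisfies ZF + DC and contains all reals of $V[G]$. Each real lies in an intermediate model, so each element of $W$ is definable in $V[G]$ from a parameter in an intermediate model.
\item If $M$ is intermediate and $A\in M$ is small, then $\mathcal{P}(A)\cap M$ is countable in $V[G]$. Hence every condition of a small poset in $M$ belongs to an $M$-generic filter in $V[G]$.
\item If $M$ is intermediate, $H\in V[G]$ is $M$-generic for a small poset, and $c\in M[H]$, then $V[G]\models\varphi(c)$ if and only if $\operatorname{Coll}(\omega,<\kappa)$ forces $\varphi(\check c)$ over $M[H]$.
\end{enumerate}

They have the following well-known consequence.

\begin{lem}\label{name}
Suppose $\mathcal{A}\subseteq\mathcal{P}(\omega^3)$ is nonempty and definable in $V[G]$ from a parameter in an intermediate model $M$. Then $M$ contains a small poset $Q$ and a $Q$-name $\sigma$ such that $\sigma^H\in\mathcal{A}$ for every $M$-generic $H\subseteq Q$ in $V[G]$.
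\end{lem}

\begin{proof}
Let $\varphi(\,\cdot\,,c)$ define $\mathcal{A}$, with $c\in M$. By (a), some element of $\mathcal{A}$ has the form $\sigma^{K}$, where $K\in V[G]$ is $M$-generic for a small poset. By (c), some $q\in K$ forces that $\operatorname{Coll}(\omega,<\kappa)$ forces $\varphi(\sigma,\check c)$. Let $Q$ consist of the conditions below $q$, and apply (c) again.
\end{proof}

In the poset $[\omega]^\omega$, a condition $a$ is stronger than $b$ when $a\setminus b$ is finite. The generic filter $U$ is a nonprincipal ultrafilter, and each condition $a$ forces $a\in\dot U$. The poset is $\sigma$-closed, so over a model of ZF + DC it adds no reals and preserves DC.

\section{Proof of the Main Theorem}

The implication $(2)\Rightarrow(3)$ is trivial. We begin with $(1)\Rightarrow(2)$.

\begin{thm}[ZF]\label{iso}
Let $U$ be an ultrafilter on $\omega$ along which $f$ and $g$ tend to infinity. If $0<\lim_U f(n)/g(n)<\infty$, then $\prod_n(f(n),<)/U\cong\prod_n(g(n),<)/U$.
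\end{thm}

\begin{proof}
For $a\in\mathbb{Z}^\omega/U$ let $m_f(a)=\lim_U a(n)/f(n)$, and let $I_f=\{d:m_f(d)=0\}$. Order $\mathbb{R}\times I_f$ lexicographically and define $e:\mathbb{R}\times I_f\to\mathbb{Z}^\omega/U$ by
\[
e(t,d)=\big[\,n\mapsto\lfloor tf(n)\rfloor\,\big]+d.
\]
Since $m_f(e(t,d))=t$ and $m_f$ is nondecreasing, $e$ is strictly increasing. Its range contains every $a$ for which $t=m_f(a)$ is finite, because $a-e(t,0)\in I_f$. Also $e(0,0)=0$ and $e(1,0)=[f]$. Thus $\prod_n(f(n),<)/U$ is isomorphic to the interval $[(0,0),(1,0))$ of $\mathbb{R}\times I_f$. The same holds for $g$, and the hypothesis gives $I_f=I_g$.
\end{proof}

We turn to $(3)\Rightarrow(1)$. For the next two lemmas, fix positive $f,g:\omega\to\omega$ and a set $p\subseteq\omega$ on which $f/g$ is unbounded. Put
\[
X=\{(n,i):n\in p,\ i<f(n)\},\qquad Z=\{(n,i,j):(n,i)\in X,\ j<g(n)\},
\]
and let $\pi:Z\to X$ be the projection. Call $B\subseteq X$ \textit{thin} if $|\{i:(n,i)\in B\}|\le g(n)$ for all but finitely many $n$. Finite sets are thin. No $k$ thin sets cover $X$, since $f(n)>kg(n)$ for infinitely many $n\in p$. Consequently, any inner model of ZFC containing $f$, $g$, and $p$ has an ultrafilter on $X$ with no thin member.

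We read a triple $(n,i,j)$ as saying that $i$ is sent to $j$ at coordinate $n$. Say that $R,R'\subseteq Z$ \textit{clash at} $n$ if there are $(n,i,j)\in R$ and $(n,i',j')\in R'$ such that exactly one of the equations $i=i'$ and $j=j'$ holds.

\begin{lem}\label{pigeon}
If $R,R'\subseteq Z$ and $\pi[R]\cap\pi[R']$ is not thin, then $R$ and $R'$ clash at infinitely many $n$.
\end{lem}

\begin{proof}
Suppose they do not clash at $n$. For each $i$ with $(n,i)\in\pi[R]\cap\pi[R']$, pick $(n,i,j_i)\in R$ and $(n,i,j'_i)\in R'$. Then $j_i=j'_i$, while $j_i\ne j'_k$ for $i\ne k$. So $i\mapsto j_i$ is injective, and there are at most $g(n)$ such $i$. If this happened for all but finitely many $n$, the set $\pi[R]\cap\pi[R']$ would be thin.
\end{proof}

The next lemma is the only place where the Solovay model is used.

\begin{lem}\label{key}
In $W$, let $\mathcal{S}\subseteq\mathcal{P}(Z)$, and suppose that every infinite subset of $X$ includes an infinite set of the form $\pi[s]$ with $s\in\mathcal{S}$. Then two members of $\mathcal{S}$ clash at infinitely many $n$.
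\end{lem}

\begin{proof}
Work in $V[G]$. Choose an intermediate model $M$ containing $f$, $g$, $p$, and a parameter from which $\mathcal{S}$ is definable. In $M$, let $F$ be an ultrafilter on $X$ with no thin member. As $F$ is countable in $V[G]$ and has no finite member, some subset of $X$ diagonalizes it. By the hypothesis on $\mathcal{S}$, the set
\[
\mathcal{A}=\{s\in\mathcal{S}:\pi[s]\text{ diagonalizes }F\}
\]
is nonempty. Take $Q$ and $\sigma$ for $\mathcal{A}$ as in Lemma \ref{name}. For $q\in Q$ define, in $M$,
\[
R_q=\{z\in Z:\text{some }r\le q\text{ forces }\check z\in\sigma\}.
\]
Then $\pi[R_q]\in F$. Indeed, if $H\ni q$ is $M$-generic, then $\sigma^H\subseteq R_q$. So $\pi[R_q]$ includes a set diagonalizing $F$, and its complement cannot belong to $F$.

Let $q,q'\in Q$ and $m\in\omega$. The set $\pi[R_q]\cap\pi[R_{q'}]$ is in $F$, so it is not thin. By Lemma \ref{pigeon}, some $z\in R_q$ and $z'\in R_{q'}$ witness a clash at some $n\ge m$. Take $r\le q$ forcing $\check z\in\sigma$ and $r'\le q'$ forcing $\check z'\in\sigma$. This shows that for each $m$, a dense set of conditions $(r,r')\in Q\times Q$ force the left and right copies of $\sigma$ to clash at some $n\ge m$. Hence if $H\times H'\in V[G]$ is $M$-generic for $Q\times Q$, the members $\sigma^H$ and $\sigma^{H'}$ of $\mathcal{S}$ clash at infinitely many $n$.
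\end{proof}

It remains to apply the lemma to the pieces of a name for an injection.

\begin{thm}\label{noinj}
In $W[U]$, if $\lim_U f(n)/g(n)=\infty$, then $\prod_n f(n)/U$ does not inject into $\prod_n g(n)/U$.
\end{thm}

\begin{proof}
Otherwise some $p\in U$ forces that a name $\tau\in W$ is such an injection. The functions $f$ and $g$ are in $W$, and $f/g$ is unbounded on $p$ because $p\in U$. Work in $W$, with $X$ and $Z$ as above. Let $\mathcal{S}$ consist of all sets
\[
s(a,x,y)=\{(n,x(n),y(n)):n\in a\},
\]
where $a\subseteq p$ is infinite, $x\in\prod_n f(n)$, $y\in\prod_n g(n)$, and $a\Vdash\tau([x])=[y]$.

Let $D\subseteq X$ be infinite. Since the columns of $X$ are finite, there are an infinite $b\subseteq p$ and $x\in\prod_n f(n)$ with $(n,x(n))\in D$ for all $n\in b$. Since no reals are added, there are an infinite $a\subseteq b$ and $y\in\prod_n g(n)$ with $a\Vdash\tau([x])=[y]$. Then $\pi[s(a,x,y)]$ is an infinite subset of $D$.

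Lemma \ref{key} therefore gives members $s(a,x,y)$ and $s(a',x',y')$ of $\mathcal{S}$ which clash infinitely often. So there is an infinite $c\subseteq a\cap a'$ on which one of the equations $x(n)=x'(n)$ and $y(n)=y'(n)$ always holds and the other always fails. The condition $c$ forces that exactly one of $[x]=[x']$ and $\tau([x])=\tau([x'])$ is true. This is impossible, as $c\subseteq p$ forces $\tau$ to be an injective function.
\end{proof}

If (1) fails, then $f/g$ or $g/f$ tends to infinity along $U$, and (3) fails by Theorem \ref{noinj}. Theorem \ref{main} is now proved.

\section{The Model $L(\mathbb{R})[U]$}

Suppose $L(\mathbb{R})\models\mathrm{AD}$. Then in $L(\mathbb{R})$, DC holds \cite{Ke} and every well-orderable set of reals is countable. Furthermore, if some set of reals there has a given property expressed with quantifiers over reals and integers only, then some Suslin set has that property. Here a set is \textit{Suslin} if it is the projection of the set of branches of a tree on $2\times\lambda$ for some ordinal $\lambda$. This is Solovay's $\Sigma^2_1$ basis theorem (see \cite{KW}) combined with the Martin--Steel theorem that $\Sigma^2_1$ has the scale property in $L(\mathbb{R})$ \cite{MS}.

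These facts let a tree take the place of the poset $Q$. The reduction to Suslin sets and the pruning of the tree follow the treatment of mad families in \cite{T,BST}.

\begin{thm}
If $L(\mathbb{R})\models\mathrm{AD}$ and $U$ is $[\omega]^\omega$-generic over $L(\mathbb{R})$, then the equivalence in Theorem \ref{main} holds in $L(\mathbb{R})[U]$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{noinj} used only that the ground model satisfies ZF + DC and Lemma \ref{key}, so it is enough to prove that lemma in $L(\mathbb{R})$. Being a counterexample to it for some $f,g,p$ is a property of $\mathcal{S}$ of the kind just described. Identifying $\mathcal{P}(\omega^3)$ with $2^\omega$, we may thus assume that $\mathcal{S}$ is Suslin, as witnessed by a tree $T$. In the ZFC model $M=L[T,f,g,p]$, take an ultrafilter $F$ on $X$ with no thin member. It is countable in $L(\mathbb{R})$, so as before there is $s\in\mathcal{S}$ such that $\pi[s]$ diagonalizes $F$. Fix a branch $b$ of $T$ projecting to $s$.

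For a node $u\in T$, let $s_u$ be the finite set of triples in $Z$ to which $u$ assigns the value $1$. In $M$, define a decreasing sequence of trees by $T_0=T$,
\[
R^\alpha_t=\bigcup\{s_u:t\subseteq u\in T_\alpha\},\qquad T_{\alpha+1}=\{t\in T_\alpha:\pi[R^\alpha_t]\in F\},
\]
taking intersections at limits. If $b$ is a branch of $T_\alpha$ and $t$ is a node of $b$, then $s\subseteq R^\alpha_t$, and so $\pi[R^\alpha_t]\in F$. By induction, $b$ is a branch of every $T_\alpha$. Hence there is $\alpha$ with $T_{\alpha+1}=T_\alpha\ne\emptyset$.

For any $t,t'\in T_\alpha$ we have $\pi[R^\alpha_t]\cap\pi[R^\alpha_{t'}]\in F$. Given $m$, Lemma \ref{pigeon} then yields $u\supseteq t$ and $u'\supseteq t'$ in $T_\alpha$ such that $s_u$ and $s_{u'}$ clash at some $n\ge m$. Doing this successively for $m=0,1,2,\dots$ builds two infinite branches of $T$. Their projections are members of $\mathcal{S}$ which clash at infinitely many $n$.
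\end{proof}

\end{document}
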